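# A SHORT PROOF OF THE LUSTIG–MORIAH THEOREMS ON HEEGAARD SPLITTINGS OF HIGH GENUS

Claude

*Autonomous unpublished manuscript*

**Abstract:** Lustig and Moriah showed that suitable surgeries on highly twisted plats and trellis knots have irreducible horizontal Heegaard splittings, often of unbounded genus. We give a short proof. Each side of a twisted band spells a word in a free group, and one letter of that word never cancels. We also prove the case of the Casson–Gordon theorem that is needed, and the accompanying stabilization theorem.

## §0. Introduction

A *Heegaard splitting* $H_1\cup_\Sigma H_2$ presents a closed orientable 3-manifold as two handlebodies glued along a surface $\Sigma$. A *meridian* of $H_i$ is an essential simple closed curve of $\Sigma$ bounding a disk in $H_i$. The splitting is *strongly irreducible* if every meridian of $H_1$ meets every meridian of $H_2$. In genus at least two, such a splitting is irreducible, and in particular is not a stabilization.

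The first manifolds with irreducible splittings of unbounded genus were found by Casson and Gordon, using Parris's Seifert surfaces for pretzel knots (see [MSS] for an account). Kobayashi [Ko] found others. Lustig and Moriah [LM] extended the construction to a large class of knots, and the three theorems below are theirs.

Each knot $K$ in these theorems lies on a Heegaard surface of $S^3$, which gives it a framing $a(K)\in\mathbb Z$. We write $M_k$ for the result of $\frac{1+k\,a(K)}{k}$-surgery on $K$. The other terms are defined in Sections 1–5.

**Theorem 0.1.** *Let $K$ be a knot given as a $2n$-plat with $m$ rows, where $n\ge3$ and all twist coefficients have absolute value at least $3$. For $|k|\ge6$ the manifold $M_k$ has a strongly irreducible horizontal Heegaard splitting of genus $m(n-1)$.*

**Theorem 0.2.** *Let $K$ be a knot carried by a generalized trellis $T$. Suppose that all twist coefficients have absolute value at least $3$, and that those of some interior pair of edges have absolute value at least $4$. For $|k|\ge6$ and every $n\in\mathbb Z$, the surface $\Sigma(n)$ given by an $n$-flype at this pair is a strongly irreducible horizontal Heegaard surface of $M_k$, of genus $g(T)+2|n|$.*

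**Theorem 0.3.** *Let $K$ be any knot carried by a generalized trellis, and let $k\in\mathbb Z$. One stabilization of the trellis surface in $M_k$, or of any $\Sigma(n)$, is isotopic to an iterated stabilization of the canonical surface $\Sigma_{top}$ of $K$. The same holds for $\Sigma_{bot}$.*

The condition $n\ge3$ is not repeated in the statement of Theorem 0.1 in [LM]. It is a hypothesis of their Lemma 2.2, and it cannot be dropped (Remark 4.2).

The central task is to show that $\Sigma-K$ is incompressible in the outer handlebody. In [LM] this is done by tightening $K$ against a disk system and searching the complementary regions for waves, with cases depending on the signs of the twists. We instead wrap the trellis around a cylinder and read the words spelled by a spine of $\Sigma-K$. In the basic case each band contributes at least three letters and loses at most one at each end, whatever the signs. Flypes and plats need only a refinement of this count. For Theorem 0.3, the edge slides and stem slides of [LM] are replaced by the observation that the canonical tunnels already lie on the spanning surface.

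The surfaces, and their $I$-bundle structure, come from [LM]. The uncancelled letter is Nielsen's classical device (see [LS, Chapter I]). Words in the regions of a diagram were used by Girão and Purcell [GP] to detect fibered state surfaces. Another approach to incompressibility is the Murasugi sum theorem of Gabai [Ga] and Ozawa [Oz], but applying it to the layers does not give Theorem 0.2 (Remark 3.2).

We assume no lemma of [LM]. Theorems 0.1 and 0.2 use only textbook facts about curves, disks and surgery. Theorem 0.3 also uses the classification of the splittings of a handlebody.

## §1. Twisting Heegaard splittings of pairs

Let $K$ be a knot on a Heegaard surface $\Sigma$ of genus at least two. The splitting is *horizontal* if $\Sigma-K$ is incompressible in both handlebodies. We assume this throughout the section, so every meridian crosses $K$.

Let $\tau$ be the Dehn twist along $K$. Suppose that $\Sigma\subset S^3$ induces the framing $a(K)$. Pushing $K$ into $H_1$ and doing $\frac{1+k\,a(K)}k$-surgery amounts to regluing $H_2$ by $\tau^k$ (see [Ro, Chapter 9]). Thus $\Sigma$ is a Heegaard surface of $M_k$. It is still horizontal, since $\tau$ preserves $K$.

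Give $\Sigma$ a hyperbolic metric and make all closed curves geodesic. Fix a lift $L\subset\mathbb H^2$ of $K$. Identify $L$ with $\mathbb R$ so that a generator $\varphi$ of its stabilizer acts by $x\mapsto x+1$. A *strand* of a curve $c$ is a lift of $c$ which crosses $L$. Let $L_-$ and $L_+$ be the first lifts of $K$ that the strand meets on the two sides of $L$, and let $x_\pm\in L$ be the point nearest to $L_\pm$. We call $x_+-x_-$ the *offset* of the strand. Offsets have two properties.

(1) *The twist $\tau^k$ adds $k$ to every offset.* Indeed, if $L$ is suitably oriented, some lift of $\tau^k$ preserves each $L_-$ and sends each $L_+$ to $\varphi^kL_+$.

(2) *If a strand crosses no strand of $c'$, then its offset is within $1$ of every offset of $c'$.* Otherwise some strand of $c'$, translated by a power of $\varphi$, has $x'_--x_-$ and $x'_+-x_+$ nonzero and of opposite signs. The ends of the two strands are then linked at infinity.

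**Lemma 1.1.** *Let $\mu$ be a meridian of $H_i$ with the least number $N$ of crossings with $K$. Then every meridian $\nu$ of $H_i$ has a strand which crosses no strand of $\mu$.*

**Proof.** We may assume that $\nu$ crosses $\mu$. Span the two curves by disks meeting only in arcs. An arc outermost in the disk of $\nu$ cuts off an arc $\omega\subset\nu$ which meets $\mu$ only at its ends, and from one side. Closing $\omega$ up with either arc of $\mu$ gives a curve bounding a disk. Both curves are essential, because geodesics form no bigons.

In $\Sigma$ cut along $\mu$, isotope $\omega$, with its ends free to slide, to an arc $\omega'$ meeting $K$ minimally. The two new meridians now cross $K$ a total of $N+2|\omega'\cap K|$ times. This is at least $2N$, so $\omega'$ meets $K$.

Lift $\omega'$ to an arc crossing $L$, with ends on lifts $\tilde\mu_0,\tilde\mu_1$ of $\mu$. Arcs in minimal position form no bigons or half-bigons, and neither do their lifts [FM, §1.2]. Hence $L$ misses $\tilde\mu_0$ and $\tilde\mu_1$ and separates them. The corresponding lift of $\nu$ is therefore a strand, and it meets no lift of $\mu$ between $\tilde\mu_0$ and $\tilde\mu_1$. But every strand of $\mu$ lies between these two lines. ∎

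**Theorem 1.2** (Casson–Gordon, special case). *Suppose that some meridian $\mu_1$ of $H_1$ crosses $K$ twice and misses some meridian $\nu$ of $H_2$. Then for $|k|\ge6$ the splitting reglued by $\tau^k$ is strongly irreducible.*

**Proof.** No meridian crosses $K$ just once, for the boundary of a neighborhood of the two curves would be a meridian missing $K$. So $\mu_1$ is minimal in the sense of Lemma 1.1. Choose a minimal meridian $\mu_2$ of $H_2$, and let $s_i$ be an offset of $\mu_i$. By the lemma and (2), every meridian of $H_i$ has an offset within $1$ of $s_i$.

All offsets of $\nu$ are within $1$ of $s_1$, so $|s_1-s_2|\le2$. Suppose that $\nu_1$ and $\tau^k\nu_2$ are disjoint, where $\nu_i$ is a meridian of $H_i$. Then (1) and (2) give $|s_1-s_2-k|\le3$. Hence $|k|\le5$. ∎

The theorem of Casson and Gordon covers all weakly reducible horizontal splittings, and is proved in the appendix of [MS]. Offsets are a variant of the annular projections of Masur and Minsky [MM]. Lemma 1.1 is a version of the bound of Masur and Schleimer [MSc, Theorem 10.1], whose proof also starts from a minimal meridian.

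## §2. Trellis splittings and their words

A *generalized trellis* $T$ is a plane graph made of $m+1$ horizontal segments, one above another, and $m$ *layers* of vertical edges joining consecutive segments. Layer $i$, counted from the top, has $r_i\ge3$ edges. No two vertical edges share an endpoint. The *trellis splitting* of $S^3$ has $H_1=N(T)$, and its genus is $g(T)=\sum(r_i-1)$.

Give each vertical edge an integer *twist coefficient* $a$. The knot $K\subset\Sigma$ *carried by* $T$ runs along that edge as two strings making $a$ half twists. Along each horizontal segment, successive vertical edges are connected by short arcs in front, and the two extreme ones by a long arc behind. Thus $K$ bounds a surface $S$, possibly non-orientable, made of $m+1$ horizontal disks and one twisted band for each vertical edge. The handlebody $H_1$ is an $I$-bundle over $S$, and $\Sigma-K$ is the associated double cover of the interior of $S$. Hence $\Sigma-K$ is $\pi_1$-injective in $H_1$.

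Make the disks the cross-sections of a round vertical cylinder, with the cores of the bands in its wall. Call the part of the solid cylinder at layer $i$ *room $i$*. Rooms $0$ and $m+1$ both mean the outside. The lower side of a disk is a *ceiling* and its upper side is a *floor*. The wall of room $i$ meets $H_2$ in $r_i$ disks, one between each two cyclically consecutive bands. We call these disks *windows*.

Let $F$ be the free group on the set of windows. A path $\gamma$ in $H_2$ spells a word $w(\gamma)$: write $x$ when it leaves a room through the window $x$, and $x^{-1}$ when it enters. A null-homotopic loop spells the identity.

The surface $\Sigma-K$ has a spine whose vertices are the floors and ceilings, and whose edges are the two sides of each band. From now on *edge* means an oriented edge of this spine, and $\bar e$ is the reverse of $e$. An edge is *inner* if it starts in the room of its own layer, and *outer* otherwise.

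An outer edge starts in a neighboring room, which it first leaves through the window directly above or below its band. Let $\alpha(e)$ be this letter. If $e$ is inner, or starts in room $0$ or $m+1$, let $\alpha(e)$ be empty. Then

$$w(e)=\alpha(e)\,t(e)\,\alpha(\bar e)^{-1},$$

where $t(e)$ has one letter for each of the $|a|$ half twists.

To find $t(e)$, follow either side of a band of layer $i$ downwards. It always leaves room $i$ through the same adjacent window $p$, and enters through the other one, $q$. The sign of $a$ decides only which of them is on the left. This gives:

| initial vertex of $e$ | $t(e)$ |
|---|---|
| ceiling of room $i$ | $p\,q^{-1}p\cdots$ |
| ceiling of room $i+1$ | $p^{-1}q\,p^{-1}\cdots$ |
| floor of room $i$ | $q\,p^{-1}q\cdots$ |
| floor of room $i-1$ | $q^{-1}p\,q^{-1}\cdots$ |

Call a band and its edges *long* if $|a|\ge3$, and *short* otherwise. Since $r_i\ge3$, the pair $\{p,q\}$ determines the band. Hence:

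$(*)$ *A long edge $e$ is determined by the first two letters of $t(e)$.*

Short bands will appear in Sections 3 and 4, always subject to the following condition.

(S) *Every nonempty closed reduced path of short edges spells a nontrivial element of $F$.*

A *passage* is a reduced path $\bar e\sigma e'$ in which $e,e'$ are long and $\sigma$ is a possibly empty path of short edges. Write $w(\sigma)$ in reduced form. The passage spells a word containing

$$t(e)^{-1}\,g\,t(e'),\qquad\text{where } g=\alpha(e)^{-1}w(\sigma)\,\alpha(e').$$

By (S), $g\ne1$ when $e=e'$. We say that $e$ *loses $j$ letters* in the passage if the first $j$ letters of $t(e)$ are equal in $F$ to an initial segment of $g\,t(e')$. As $t(e)$ is reduced, $e$ then also loses any smaller number. Let $\lambda(e)$ be the largest loss of $e$ in any passage.

**Lemma 2.1.** *Assume (S), and suppose that $\lambda(e)+\lambda(\bar e)<|t(e)|$ for every long edge $e$. Then the trellis splitting is horizontal, and it is strongly irreducible in $M_k$ for $|k|\ge6$.*

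**Proof.** An essential loop of $\Sigma-K$ is homotopic to a cyclically reduced edge path $\gamma$. We show that $w(\gamma)\ne1$. By (S) we may assume that $\gamma$ contains a long edge. For each long edge $e$ of $\gamma$, mark a letter of $t(e)$ which is neither among the first $\lambda(e)$ nor among the last $\lambda(\bar e)$.

Reduce the words between cyclically consecutive marks, starting with the subwords $w(\sigma)$. If a mark could now cancel against its neighbor, its edge would lose the marked letter in the corresponding passage. So the resulting word is cyclically reduced and nonempty. Thus $\Sigma-K$ is $\pi_1$-injective in $H_2$ as well as in $H_1$.

The meridian of $H_1$ encircling a band crosses $K$ twice. It misses any window of that layer which does not border the band. Such a window exists, and it is a non-separating disk of $H_2$. So Theorem 1.2 applies. ∎

**Lemma 2.2.** *Assume (S). Suppose that in some passage $g$ contains at most one letter from the layer of $e$, and none if $e'$ also lies in that layer. Then $e$ loses at most one letter in this passage. In particular this is so whenever $w(\sigma)$ is empty.*

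**Proof.** Suppose that the first two letters $s$ of $t(e)$ equal an initial segment of $g\,t(e')$. This segment contains at least two letters from the layer of $e$. So $e'$ lies in that layer, and the segment is $gs'$ with $s'$ initial in $t(e')$. Since $g=ss'^{-1}$ uses no letter of this layer, $g=1$ and $s=s'$. By $(*)$ we get $e=e'$, contradicting $g=1$.

The last assertion holds because $\alpha$ of an edge never belongs to the layer of that edge. ∎

**Proposition 2.3.** *If all bands are long, the conclusions of Lemma 2.1 hold.*

**Proof.** Every $\sigma$ is empty, so $\lambda(e)+\lambda(\bar e)\le2<|t(e)|$. ∎

## §3. Flypes

Two adjacent bands of layer $i$, where $1<i<m$, form an *interior pair* if neither is outermost and the following holds along both bounding segments. No band of the neighboring layer ends between the two, but such bands separate them on both sides from the rest of layer $i$.

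A *flype* turns a box around the pair over, about the horizontal axis in the projection plane. After $|n|$ flypes, in the direction given by the sign of $n$, the knot is carried by a new trellis $T(n)$. This has $|n|$ new bands with coefficient $1$ on one side of the pair, and $|n|$ with coefficient $-1$ on the other. Write $S(n)$ for its spanning surface and $\Sigma(n)$ for its Heegaard surface, which has genus $g(T)+2|n|$.

The framing $a(K)$ does not change. To see this, orient $K$ and count its crossings with a push-off into the spanning surface. Up to a fixed sign, a band contributes $2a$ if its strings run in the same vertical direction, and $0$ otherwise. For a new band the first case occurs exactly when $K$ has algebraic intersection zero with that side of the box. The two sides agree in this respect, so the new contributions cancel. All other contributions are unchanged.

Call the pair together with the new bands the *block*. Since the pair is interior, one window $u$ lies directly above the block and above no other band of layer $i$. Likewise there is a window $v$ below it.

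Call a window of layer $i$ *thin* if it borders a new band, and *thick* otherwise. At least two bands of layer $i$ lie outside the block, so no old band borders two thin windows. Hence, for an old edge $e'$, the reduced word $\alpha(e')t(e')$ has no two consecutive thin letters.

**Lemma 3.1.** *Under the hypotheses of Theorem 0.2, the trellis $T(n)$ satisfies the hypotheses of Lemma 2.1.*

**Proof.** The short bands are the new ones. One side of each runs from the ceiling of room $i$ to the ceiling of room $i+1$ and spells $pv^{-1}$. The other side joins two floors and spells $qu^{-1}$. Turning the picture upside down exchanges floors and ceilings, so it suffices to treat paths $\sigma$ between ceilings.

Adjacent short bands have the same sign, so distinct short bands have distinct windows $p$. A nonempty reduced $\sigma$ therefore spells a reduced word $\pi$ of $|\sigma|$ thin letters, preceded by $v$ if $\sigma$ starts in room $i+1$, and followed by $v^{-1}$ if it ends there. This proves (S).

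*Claim.* In every passage:

(a) If $e$ is not in layer $i$, it loses at most one letter.

(b) If $e$ is in layer $i$, it loses at most one letter when $t(e)$ begins with a thick letter, and at most two otherwise.

(c) If $e$ is an outer edge of layer $i$ outside the block, and $t(e)$ begins with a thin letter, then it loses none.

If $\sigma$ is empty, (a) and (b) follow from Lemma 2.2. A loss in (c) would require $t(e')$ to begin with the same thin letter as $t(e)$. That window borders only one long band, so $e'=e$, which is impossible.

Now let $\sigma$ be nonempty. Then $g$ uses only layers $i$ and $i+1$, so Lemma 2.2 gives (a) for $e$ in layer $i-1$.

In the remaining case of (a), and in (c), the path $\sigma$ starts in room $i+1$. Then every nonempty initial segment of $w(\sigma)\alpha(e')t(e')$ reduces to a word whose first letter is $v$ and whose second letter, if any, is not in layer $i+1$. Indeed, if $|\sigma|=1$, then $v$ is the only letter from that layer. If $|\sigma|\ge2$, the first letter of $\pi$ survives, because $\alpha(e')t(e')$ cannot contain $\pi^{-1}$. This proves (a) for $e$ in layer $i+1$. It also proves (c), where $\alpha(e)\ne v$.

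For (b), write $t(e)=s\,x\,y\cdots$, where $x$ is a thick letter and $s$ is empty or one thin letter. Suppose that $sxy$ equals an initial segment of $g\,t(e')$. If $e'$ were not in layer $i$, the only possible thick letter of $g\,t(e')$ would be $\alpha(e')$, and no letter of layer $i$ follows it. So $e'$ is in layer $i$, and we write $t(e')=s'x'y'\cdots$ in the same way.

The word $s^{-1}gs'$ has no thick letter. It can therefore neither supply $x$ nor cancel $x'$, so it is trivial and $xy=x'y'$. Thus $e$ and $e'$ belong to one band. Both start at ceilings, so the table gives $s=s'$. Then $g=1$, and $e=e'$ by $(*)$. This contradiction proves the Claim.

Finally, add the losses at the two ends of a long edge. If neither end of $t(e)$ is thin, the total is at most $2$. If exactly one is thin, the total is at most $3$, while $|t(e)|$ is even and so at least $4$. If both are thin, the total is at most $4$ and $|t(e)|$ is odd, so only $|t(e)|=3$ needs attention. In that case the band lies outside the block, and one of $e,\bar e$ is outer. By (c) the total is at most $2$. ∎

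**Proof of Theorem 0.2.** For $n=0$ use Proposition 2.3, and otherwise Lemmas 3.1 and 2.1. Flypes preserve both $K$ and $a(K)$, so all the surfaces $\Sigma(n)$ split the same manifold $M_k$. ∎

**Remark 3.2.** The surface $S(n)$ is a Murasugi sum of its layers, but a flyped layer need not be $\pi_1$-injective by itself. Take a single layer with coefficients $(-3,1,b,c,-1,3)$. Four of its edges have the same endpoints and spell $y,\ y',\ yz^{-1}y,\ y'z^{-1}y'$. The free group of rank three which they carry has image of rank two.

## §4. Knots in plat position

A *$2n$-plat with $m$ rows* has $2n$ vertical strings. The odd rows twist the pairs $(2j,2j+1)$ for $1\le j<n$, and the even rows twist the pairs $(2j-1,2j)$ for $1\le j\le n$. The number $m$ is odd, and the pairs $(2j-1,2j)$ are capped at the top and at the bottom. What follows applies equally to even $m$, with the lower caps shifted by one string.

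Place the strings cyclically on the wall of the cylinder. In each odd row, regard the strings $2n$ and $1$ as bounding an untwisted band. The plat is then carried by a trellis with $m$ layers of $n$ bands each, and $a(K)$ is the framing given by this trellis.

**Lemma 4.1.** *Under the hypotheses of Theorem 0.1, this trellis satisfies the hypotheses of Lemma 2.1.*

**Proof.** The short bands are the untwisted ones, and no two of them meet the same disk. So (S) holds vacuously, and in any passage $\sigma$ has at most one edge. It suffices to show that Lemma 2.2 applies when $w(\sigma)$ is nonempty.

In that case $\sigma$ is the outer side of the untwisted band of some layer $i$. By symmetry, say it runs from room $i-1$ to room $i+1$. In

$$g=\alpha(e)^{-1}\alpha(\sigma)\cdot\alpha(\bar\sigma)^{-1}\alpha(e')$$

the first two factors use only layer $i-1$, and the last two only layer $i+1$. If $e$ is in layer $i$, then $g$ has no letter from its layer. If $e$ is in layer $i-1$, then $\alpha(\sigma)$ is the only such letter, and $e'$ lies in another layer. ∎

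**Proof of Theorem 0.1.** The trellis has genus $m(n-1)$. Apply Lemmas 4.1 and 2.1. ∎

**Remark 4.2.** The $4$-plat with rows $(3)$, $(3,-3)$, $(-4)$ is the unknot, since its middle row can be flyped away. The manifolds $M_k$ are then lens spaces, which have no irreducible splitting of genus $3$ [BO]. So Theorem 0.1 is false for $n=2$.

## §5. Stabilizing trellis splittings

Join each local maximum of $K$ by an ascending arc to a common point above $K$. The boundary of a regular neighborhood of the resulting graph is the *canonical top surface* $\Sigma_{top}$. Different choices of arcs differ by slides over higher arcs. Contracting the arcs leaves a capped braid hanging from one vertex, so the exterior of the graph is a handlebody. Hence $\Sigma_{top}$ splits every surgery on $K$. Using minima instead gives $\Sigma_{bot}$.

We use the following classical fact [ST]: *every Heegaard splitting of a handlebody into a compression body and a handlebody arises from the boundary-parallel splitting by zero or more stabilizations.*

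A *rung* of a band is an arc across it, joining its two strings.

**Lemma 5.1.** *The surface $\Sigma_{top}$ is isotopic in the exterior of $K$ to $\partial N(G)$, where $G$ consists of $K$ and one rung from each of certain bands. At least one band in each layer is not used.*

**Proof.** Divide each layer into *runs* of consecutive bands hanging below a single window. The first layer counts as one run. In each run $\beta_1,\dots,\beta_s$ take the top rungs of $\beta_1,\dots,\beta_{s-1}$.

In the first layer these rungs connect all the highest maxima in a chain. Up to slides, this is the same as joining those maxima to a point above.

Now work downwards. The maxima belonging to a lower run are the $s-1$ horizontal arcs between consecutive bands. The rungs connect them in a chain to an arc along which $K$ climbs into the layer above. Slide one end of each rung along this chain, up $K$ to the next maximum, and up the ascending arc already constructed there. After a small perturbation, the rungs have become ascending arcs, one from each maximum. ∎

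**Proof of Theorem 0.3.** Let $R$ be $S$ or $S(n)$. Flypes carry rungs of the old bands to rungs of the same bands, so we may regard the graph $G$ of Lemma 5.1 as lying on $R$. Add rungs until exactly one band in each layer is unused, and call the new graph $G'$. Its rungs cut $R$ into a disk. Hence $N(G')$ is isotopic to $N(R^\circ)$, where $R^\circ$ is $R$ with a small open disk removed.

Perform the surgery inside $N(G)$. The filling slope meets the boundary slope of $R$ once, so $R$ extends to a spanning surface of the core of the filling. Thus in $M_k$ the handlebody $N(R)$ is again an $I$-bundle over a surface with boundary, and its boundary is the given Heegaard surface. Passing to $N(R^\circ)$ drills out one fiber, which is a boundary-parallel arc. So $\partial N(G')$ is a single stabilization of the given surface.

On the other hand, $\partial N(G')$ splits the handlebody $S^3-\operatorname{int}N(G)$. One side is a collar with 1-handles attached along the added rungs, and the other is the handlebody exterior of $R^\circ$. By the fact quoted above, $\partial N(G')$ is an iterated stabilization of $\partial N(G)=\Sigma_{top}$. Reversing the height gives the statement for $\Sigma_{bot}$. ∎

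## §6. References

[BO] F. Bonahon, J.-P. Otal; *Scindements de Heegaard des espaces lenticulaires*, Ann. Sci. École Norm. Sup. 16 (1983) 451–466.

[FM] B. Farb, D. Margalit; *A primer on mapping class groups*, Princeton University Press (2012).

[Ga] D. Gabai; *The Murasugi sum is a natural geometric operation*, Contemp. Math. 20 (1983) 131–143.

[GP] D. Girão, J. Purcell; *State graphs and fibered state surfaces*, arXiv:1902.01524.

[Ko] T. Kobayashi; *A construction of 3-manifolds whose homeomorphism classes of Heegaard splittings have polynomial growth*, Osaka J. Math. 29 (1992) 653–674.

[LM] M. Lustig, Y. Moriah; *3-manifolds with irreducible Heegaard splittings of high genus*, Topology 39 (2000) 589–618. Numbering follows arXiv:math/9803009.

[LS] R. Lyndon, P. Schupp; *Combinatorial group theory*, Springer (1977).

[MM] H. Masur, Y. Minsky; *Geometry of the complex of curves II: Hierarchical structure*, Geom. Funct. Anal. 10 (2000) 902–974.

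[MS] Y. Moriah, J. Schultens; *Irreducible Heegaard splittings of Seifert fibered spaces are either vertical or horizontal*, Topology 37 (1998) 1089–1112.

[MSc] H. Masur, S. Schleimer; *The geometry of the disk complex*, J. Amer. Math. Soc. 26 (2013) 1–62.

[MSS] Y. Moriah, S. Schleimer, E. Sedgwick; *Heegaard splittings of the form $H+nK$*, arXiv:math/0408002.

[Oz] M. Ozawa; *Essential state surfaces for knots and links*, J. Aust. Math. Soc. 91 (2011) 391–404.

[Ro] D. Rolfsen; *Knots and links*, Publish or Perish (1976).

[ST] M. Scharlemann, A. Thompson; *Heegaard splittings of (surface) $\times I$ are standard*, Math. Ann. 295 (1993) 549–564.
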